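\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,tikz}
\usetikzlibrary{arrows.meta}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\SC}{\mathit{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pos}[1]{[#1]_+}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{The Severity of Braess's Paradox in Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Braess's paradox occurs when deleting edges from a network lowers the maximum latency at equilibrium. For \emph{flows over time} in the Vickrey bottleneck model, the topologies that admit the paradox were recently characterized. This work asks how large the improvement, the \emph{Braess ratio}, can be. Macko et al.~(2013) exhibited a ratio arbitrarily close to $n-1$ on $n$ vertices, and to our knowledge no upper bound in terms of the size of the network was known.

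\hspace{3mm} We show that the worst Braess ratio of networks with $m$ edges, one sink, and any number of constant-rate sources lies between $2^{\Omega(m)}$ and $2^{O(m\log m)}$. The corresponding static ratio is at most $n-1$. The upper bound holds for all capacities, and the lower bound is obtained by deleting one edge. With a single source, the worst ratio is exactly $n-1$ on series-parallel networks, but it is $\Omega(n^2)$ in general. Finally, it is NP-hard to approximate the cost of the best subnetwork within $2^{\Omega(m)}$, and within $n^{2-\delta}$ when there is a single source.
\end{abstract}

\section{Introduction}

Congestion in road and communication networks builds up and dissolves over time. A traveler is delayed by queues that others left behind, and these queues can outlast the conditions that created them. Static routing models cannot express this. Flows over time can, and they allow us to ask how much delay selfish route choice causes on the way to a steady state as well as in it.

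Flows over time go back to Ford and Fulkerson~\cite{FF}, and the queueing model used here to Vickrey~\cite{Vic}. Every edge has a length and a capacity, and flow in excess of the capacity waits in a first-in-first-out queue. In a \emph{Nash flow over time}, every particle takes a quickest route. Koch and Skutella~\cite{KS} described the derivatives of these equilibria. Existence was proved by Cominetti, Correa and Larr\'e~\cite{CCL}, and uniqueness of travel times by Olver, Sering and Vargas Koch~\cite{OSV}. Sering and Skutella~\cite{SS} treated several sources with a common sink. Cominetti, Correa and Olver~\cite{CCO} showed that queues stay bounded when the inflow rate does not exceed the minimum cut. The bounds that follow from their proof depend on the numerical values of the capacities.

\emph{Braess's paradox}~\cite{Bra} is well understood in static routing. With one source and one sink, it is absent exactly on series-parallel networks~\cite{Mil}. Its worst ratio on $n$ vertices is $\lfloor n/2\rfloor$, and it is NP-hard to approximate the best subnetwork within any smaller factor~\cite{Rou06}. The ratio remains linear when several sources share a sink (Section~\ref{sub:known}). Lin, Roughgarden, Tardos and Walkover~\cite{LRTW} showed that it becomes exponential for general source--sink pairs.

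For flows over time, Macko, Larson and Steskal~\cite{MLS} found series-parallel networks with ratio arbitrarily close to $n-1$, and conjectured which topologies admit the paradox. Chen, Deng and Wang~\cite{CDW} proved this conjecture: the immune networks are the chains of bipolar pseudo-arborescences. Their theorem tells us when the ratio equals one. It leaves open how large the ratio can be on all other networks, and even whether it is bounded on a fixed graph. Recent work on capacity augmentation~\cite{DPRS} concerns steady-state latency, whereas the examples of~\cite{MLS} depend on the transient.

\paragraph{Our contribution.}
We determine the worst Braess ratio of single-sink networks up to a logarithmic factor in the exponent, and that of series-parallel networks exactly. Table~\ref{tab} lists the bounds.

\begin{table}[h]
\centering
\caption{The worst Braess ratio with $n$ vertices, $m$ edges, and one sink.}\label{tab}
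\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
& Static & Over time, lower bound & Over time, upper bound\\
\midrule
One source, series-parallel & $1$ & $n-1$ \cite{MLS} & $n-1$ (Thm.~\ref{thm:sp})\\
One source & $\lfloor n/2\rfloor$ & $\Omega(n^2)$ (Thm.~\ref{thm:lower}) & $2^{O(m\log m)}$ (Thm.~\ref{thm:upper})\\
Many sources & $\le n-1$ & $2^{\Omega(m)}$ (Thm.~\ref{thm:lower}) & $2^{O(m\log m)}$ (Thm.~\ref{thm:upper})\\
\bottomrule
\end{tabular}
\end{table}

For the general upper bound, we start from the potential function of~\cite{CCO} and their representation of its derivative as an integral over level sets. We observe that the integrand is a signed sum of capacities and inflow rates, and that only its sign is needed. We can therefore replace these numbers by small integers that preserve all such signs, in the manner of Frank and Tardos~\cite{FT}. The potential of the \emph{rounded} instance increases along the Nash flow of the \emph{original} instance, and it increases at least as fast as any latency changes.

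For the lower bounds, we build an \emph{amplifier} from ladders modeled on the networks of~\cite{MLS}. A ladder with $N$ rungs turns an excess latency $R$ at one vertex into an excess latency of almost $NR$ at another. Attached to a static Braess graph, $k$ ladders give the ratio $\Omega(n^{k+1})$ with $k$ sources for each fixed $k$, and an exponential ratio when $k$ grows. No edge of the amplifier can be deleted without making the demand infeasible, so it also amplifies hardness of approximation (Theorem~\ref{thm:hard}).

We do not determine the order of growth for general single-source networks. We show that it is finite and at least quadratic, so the bound $n-1$ fails beyond the series-parallel class.

\paragraph{Paper organization.}
Section~\ref{sec:pre} presents the model and the known bounds. Section~\ref{sec:dyn} analyzes the dynamics of Nash flows and proves the general upper bound. Section~\ref{sec:sp} treats series-parallel networks. Section~\ref{sec:low} constructs the amplifier and derives the lower bounds and the hardness results. Section~\ref{sec:con} concludes.

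\section{Preliminaries}\label{sec:pre}

\subsection{Flow Model}
Let $G=(V,E)$ be a directed graph with $n$ vertices and $m$ edges; parallel edges are allowed. Edge $e$ has capacity $c_e>0$ and length $\tau_e\ge0$, and no directed cycle has length zero. The sink $t$ has no outgoing edge and is reachable from every vertex. From time $0$ on, flow enters at each vertex $v\ne t$ at a constant rate $\mu_v\ge0$. The vertices with $\mu_v>0$ are the \emph{sources}, and $k\ge1$ is their number. We write $\delta^+(v)$ and $\delta^-(v)$ for the edges leaving and entering $v$, and $\pos{a}=\max\{a,0\}$.

A \emph{flow over time} consists of locally integrable inflow and outflow rates $f_e^+,f_e^-\ge0$ that vanish at negative times. Let $F_e^+,F_e^-$ be their integrals. The queue on $e$ at time $\xi$ has volume $z_e(\xi)=F_e^+(\xi)-F_e^-(\xi+\tau_e)\ge0$. For almost every $\xi\ge0$, every $v\neq t$ and every $e$,
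\[
\sum_{e\in\delta^+(v)}f_e^+(\xi)-\sum_{e\in\delta^-(v)}f_e^-(\xi)=\mu_v,
\qquad
f_e^-(\xi+\tau_e)=\begin{cases}c_e&\text{if }z_e(\xi)>0,\\ \min\{c_e,f_e^+(\xi)\}&\text{otherwise.}\end{cases}
\]
A particle entering $e$ at time $\xi$ leaves it at time $T_e(\xi)=\xi+\tau_e+z_e(\xi)/c_e$. We use the following standard facts~\cite{CCL}. The function $T_e$ is continuous and nondecreasing, and $F_e^-(T_e(\xi))=F_e^+(\xi)$. The outflow rate equals $c_e$ almost everywhere on $(\xi+\tau_e,T_e(\xi))$. On any interval where $z_e>0$, the function $T_e-F_e^+/c_e$ is constant.

A \emph{routing} is a static flow $y$ with $0\le y\le c$ and net outflow $\mu_v$ at every $v\ne t$. An instance is \emph{feasible} if it has a routing. In that case $\OPT$ denotes the minimum cost $\sum_e\tau_ey_e$ of a routing, and $\Lambda$ denotes the least number such that some routing uses only edges of length at most $\Lambda$.

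\subsection{The Nash Flow and the Braess Ratio}
The earliest arrival time at $t$, starting from $v$ at time $\xi\in\mathbb R$, is given by
\[
A_t(\xi)=\xi,\qquad A_v(\xi)=\min_{e=vw}A_w(T_e(\xi)).
\]
Each $A_v$ is continuous and nondecreasing and maps $\mathbb R$ onto $\mathbb R$. An edge $e=vw$ is \emph{active} at time $\xi$ if it attains this minimum. A flow over time is a \emph{Nash flow} if $f_e^+(\xi)=0$ for almost every $\xi$ at which $e$ is inactive. In other words, almost all particles follow quickest paths. Nash flows exist~\cite{CCL,SS}. Following~\cite{MLS,CDW}, the cost of a Nash flow $f$ is its maximum latency
\[
\SC(f)=\sup\{A_v(\xi)-\xi \mid v\text{ a source},\ \xi\ge0\}.
\]

A \emph{subnetwork} is obtained by deleting edges and then discarding the vertices that no longer reach $t$. Its cost is infinite if a source is discarded.

\begin{definition}
The \emph{Braess ratio} of a feasible instance is the supremum of $\SC(f)/\SC(f')$, where $f$ is a Nash flow on $G$, $f'$ is a Nash flow on a subnetwork, and $0/0=1$.
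\end{definition}

All of our bounds hold for every choice of the Nash flows, so we never use uniqueness.

\subsection{Known Bounds}\label{sub:known}

\begin{theorem}[\cite{MLS}]\label{thm:mls}
For every $n\ge3$ and $\varepsilon>0$, some single-source series-parallel instance with $n$ vertices has Braess ratio greater than $n-1-\varepsilon$.
\end{theorem}

For comparison, the cut argument of~\cite{Rou04} bounds the static ratio by $n-1$ for any number of sources with a common sink. Let $g$ be a Wardrop equilibrium, and let $g^*$ be any flow with the same supplies and with maximum latency $\ell$. Sort the vertices by their distance to $t$ under $g$. If a source has distance greater than $(n-1)\ell$, then two consecutive distances below it differ by more than $\ell$. No flow of $g$ enters the set above this gap, so some edge leaving that set has $g_e^*>0$ and $g_e\le g_e^*$. Its latency under $g$ is at most $\ell$, a contradiction.

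\section{Nash Flow Dynamics}\label{sec:dyn}
Throughout this section we fix a Nash flow.

\subsection{Departure Labels}
With several sources, it is convenient to index particles by their arrival time at the sink. Graf, Ritter and Vargas Koch~\cite{GRV} use the same device for a single source with tolls. We first prove the regularity that we need.

\begin{lemma}\label{lem:strict}
Every function $A_v$ is strictly increasing.
\end{lemma}
\begin{proof}
Fix $\varphi\in\mathbb R$ and let $[\alpha_v,\beta_v]=A_v^{-1}(\varphi)$. Consider $e=vw$. If $T_e(\xi)\le\beta_w$, then $\xi\le\beta_v$, and the converse holds whenever $e$ is active at $\xi$. Hence
\begin{equation}\label{eq:inout}
F_e^+(\beta_v)=F_e^-(\beta_w).
\end{equation}
Integrate flow conservation at each $v\ne t$ up to time $\beta_v$ and add. This gives $\sum_v\mu_v\pos{\beta_v}=\sum_{e\in\delta^-(t)}F_e^-(\varphi)$. The right side is continuous in $\varphi$, while $\beta_v$ is nondecreasing in $\varphi$ and has left limit $\alpha_v$. Thus $\pos{\alpha_v}=\pos{\beta_v}$ for every source $v$.

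Say that flow enters $e$ \emph{just before} $\xi$ if $F_e^+(\xi')<F_e^+(\xi)$ for all $\xi'<\xi$. By continuity, $e$ is then active at $\xi$. Call $v$ \emph{flat} if $\alpha_v<\beta_v$. Call it \emph{fed} if it is flat and flow enters an edge of $\delta^+(v)$ just before $\alpha_v$. Suppose that some vertex is flat.

We first find a fed vertex. From a flat vertex $u$, follow an edge $e=uw$ that is active at $\beta_u$. Then $\beta_w\ge\beta_u+\tau_e$. Since cycles have positive length and $t$ is not flat, repeating this step leads to such an edge with $u$ flat and $w$ not flat. For $\xi\in[\alpha_u,\beta_u]$ we have
\[
\varphi=A_u(\xi)\le A_w(T_e(\xi))\le A_w(T_e(\beta_u))=\varphi,
\]
so $T_e(\xi)=\beta_w$. Let $\xi_0\le\alpha_u$ be the first time with $T_e(\xi_0)=\beta_w$. The queue is nonempty at $\xi_0$, so flow enters $e$ just before $\xi_0$. Therefore $A_u(\xi_0)=\varphi$. It follows that $\xi_0=\alpha_u$ and that $u$ is fed.

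Now let $v$ be any fed vertex. Then $\alpha_v>0$, so $v$ is not a source. Hence some edge $e=uv$ delivers flow in every left neighborhood of $\alpha_v$. Let $\xi_0$ be the first time with $T_e(\xi_0)=\alpha_v$. Flow enters $e$ just before $\xi_0$, so $A_u(\xi_0)=\varphi$. The inequality $A_u\le A_v\circ T_e$ shows that $A_u<\varphi$ before $\xi_0$, and that $A_u\le\varphi$ shortly after $\xi_0$. Thus $u$ is fed, and $\alpha_u=\xi_0\le\alpha_v-\tau_e$. Repeating this step produces a cycle of length at most zero, a contradiction.\qed
\end{proof}

By Lemma~\ref{lem:strict}, the inverse functions $A_v^{-1}$ are continuous and strictly increasing. We replace the arrival time $\varphi\ge0$ by the parameter $\theta=\sum_v(A_v^{-1}(\varphi)-A_v^{-1}(0))$. For every vertex $v$ and every edge $e=vw$, define the following functions of $\theta\ge0$:
\[
l_v=A_v^{-1}(\varphi),\qquad x_e=F_e^+(l_v),\qquad q_e=\pos{l_w-l_v-\tau_e},\qquad L_v=l_t-l_v,\qquad M_v=l_t-\pos{l_v}.
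\]
Thus $l_v$ is the latest departure time from $v$ that allows arrival by $l_t=\varphi$, and $L_v$ is the corresponding latency. Each $l_v$ is strictly increasing and $1$-Lipschitz. We have $0\le M_v\le L_v$, and $\SC$ is the supremum of $M_v(\theta)$ over all sources $v$ and all $\theta$. At $\theta=0$ we have $l_t=0$, and $-l_v$ is the distance from $v$ to $t$. Hence all $x_e$, $q_e$ and $M_v$ vanish at $\theta=0$. We write $\sigma_v$ for the derivative of $\pos{l_v}$. Almost everywhere, it equals $l_v'$ or $0$.

\begin{lemma}\label{lem:labels}
For every $v\ne t$ we have $\sum_{e\in\delta^+(v)}x_e-\sum_{e\in\delta^-(v)}x_e=\mu_v\pos{l_v}$. For every edge $e=vw$ we have $x_e=F_e^-(l_w)\le c_e\pos{l_w-\tau_e}$, and for almost every $\theta$:
\begin{itemize}
\item[(i)] $0\le x_e'\le c_el_w'$;
\item[(ii)] if $l_w-l_v>\tau_e$, then $x_e'=c_el_w'$;
\item[(iii)] if $l_w-l_v<\tau_e$, then $x_e'=0$;
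\item[(iv)] if $l_w-l_v=\tau_e$, then $l_w'=l_v'$.
\end{itemize}
\end{lemma}
\begin{proof}
The first statements and (i) follow from~\eqref{eq:inout}, flow conservation and $f_e^-\le c_e$. Since $A_w(T_e(l_v))\ge A_v(l_v)=A_w(l_w)$, we always have $T_e(l_v)\ge l_w$. So $e$ discharges at full capacity on $(l_v+\tau_e,l_w)$. Applying this for all $\theta$ in an open interval gives (ii). In case (iii) we have $T_e(l_v)>l_w$, so $e$ is inactive near time $l_v$. Finally, a Lipschitz function has derivative zero almost everywhere on each of its level sets, which gives (iv).\qed
\end{proof}

Summing the conservation equations with arbitrary weights $g_v$ gives
\begin{equation}\label{eq:sum}
\sum_v\mu_v\sigma_v(g_t-g_v)=\sum_{e=vw}x_e'(g_w-g_v).
\end{equation}

\begin{lemma}\label{lem:lambda}
If a Nash flow on a subnetwork of $G$ has finite cost, then that subnetwork is feasible, and the cost is at least the threshold $\Lambda$ of $G$.
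\end{lemma}
\begin{proof}
By Lemma~\ref{lem:labels}(iii), the static flow $x'(\theta)$ is acyclic. It therefore decomposes into paths that start at sources $s$ with $\sigma_s>0$. Every edge on such a path has length at most $L_s=M_s\le\SC$. Hence $x/l_t$ is a static flow within the capacities, it uses only edges of length at most $\SC$, and its supplies are $\mu_v(1-M_v/l_t)$. Any limit point as $l_t\to\infty$ is a routing.\qed
\end{proof}

\subsection{A Rounded Potential}
From now on the instance is feasible. For a vector $\omega=(\hat c,\hat\mu)$ of weights on the edges and the sources, define
\[
\Phi_\omega=\sum_v\hat\mu_vM_v-\sum_e\hat c_eq_e .
\]
We write $\Phi$ when $\omega=(c,\mu)$; this is the potential of~\cite{CCO}, adapted to several sources. If $\hat y$ is a routing of the instance with data $(\hat c,\hat\mu)$, then
\begin{equation}\label{eq:weak}
\Phi_\omega\le\sum_v\hat\mu_vL_v-\sum_e\hat y_eq_e=\sum_{e=vw}\hat y_e(l_w-l_v-q_e)\le\sum_e\hat y_e\tau_e .
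\end{equation}
For $\lambda>0$, let $\chi_\lambda(a)=1$ if $a>\lambda$, and $\chi_\lambda(a)=0$ otherwise. Since $a=\int_0^\infty\chi_\lambda(a)\dd\lambda$ for $a\ge0$, we have $\Phi_\omega'=\int_0^\infty\Psi_\omega(\lambda)\dd\lambda$ for almost every $\theta$, where
\[
\Psi_\omega(\lambda)=\sum_v\hat\mu_v\bigl(\chi_\lambda(l_t')-\chi_\lambda(\sigma_v)\bigr)-\sum_{e=vw:\,q_e>0}\hat c_e\bigl(\chi_\lambda(l_w')-\chi_\lambda(l_v')\bigr).
\]
Note that $\Psi_\omega(\lambda)$ is a linear form in $\omega$ with coefficients in $\{-1,0,1\}$.

\begin{lemma}\label{lem:sign}
For almost every $\theta$ and every $\lambda>0$, we have $\Psi_{(c,\mu)}(\lambda)\ge0$. The inequality is strict if $\lambda$ lies strictly between $\sigma_v$ and $l_t'$ for a source $v$, or strictly between $l_v'$ and $l_w'$ for an edge $e=vw$ with $q_e>0$. In particular, $\Phi$ is nondecreasing.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:sum} with $g_v=\chi_\lambda(l_v')$. On the left we may replace $g_v$ by $\chi_\lambda(\sigma_v)$, because $\sigma_v\in\{0,l_v'\}$. On the right, by Lemma~\ref{lem:labels}, only edges with $q_e>0$ contribute, and they have $x_e'=c_el_w'$. Subtracting the resulting identity from $\lambda\Psi_{(c,\mu)}(\lambda)$ gives
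\[
\lambda\Psi_{(c,\mu)}(\lambda)=\sum_v\mu_v(\lambda-\sigma_v)\bigl(\chi_\lambda(l_t')-\chi_\lambda(\sigma_v)\bigr)+\sum_{e=vw:\,q_e>0}c_e(l_w'-\lambda)\bigl(\chi_\lambda(l_w')-\chi_\lambda(l_v')\bigr).
\]
Every term is nonnegative, and in each of the stated cases one term is positive.\qed
\end{proof}

The next lemma is classical; see~\cite{FT} for an algorithmic version.

\begin{lemma}\label{lem:round}
For every positive vector $\omega\in\mathbb R^p$ there is a vector $\tilde\omega$ of positive integers, each at most $p^{p/2}$, such that $a\cdot\tilde\omega$ and $a\cdot\omega$ have the same sign for all $a\in\{-1,0,1\}^p$.
\end{lemma}
\begin{proof}
Consider the polyhedron of vectors $u$ with $a\cdot u\ge1$ whenever $a\cdot\omega>0$, and $a\cdot u=0$ whenever $a\cdot\omega=0$. It contains a multiple of $\omega$ and lies in the positive orthant, so it has a vertex. This vertex solves a nonsingular system $Du=b$ with all entries in $\{-1,0,1\}$. Let $\tilde\omega=|\det D|\,u$. Cramer's rule and Hadamard's inequality give the claim.\qed
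\end{proof}

\begin{theorem}\label{thm:upper}
Let $W=m^2(2m)^m\Lambda$. In every Nash flow of a feasible instance, each function $q_e$, and each function $M_v$ with $v$ a source, has total variation at most $W$ on $[0,\infty)$. Consequently $\SC\le W$, and the Braess ratio is at most $m^2(2m)^m$.
\end{theorem}
\begin{proof}
Let $\tilde\omega=(\tilde c,\tilde\mu)$ be obtained from $(c,\mu)$ by Lemma~\ref{lem:round}, with $p=m+k\le2m$. Then $\Psi_{\tilde\omega}(\lambda)$ is an integer with the same sign as $\Psi_{(c,\mu)}(\lambda)$. So it is nonnegative, and it is at least $1$ on each of the intervals named in Lemma~\ref{lem:sign}. These intervals have lengths $|M_v'|$ and $|q_e'|$. Moreover, $q_e'=0$ almost everywhere on the set where $q_e=0$. Hence, almost everywhere,
\[
\Phi_{\tilde\omega}'\ge|M_v'|\ \text{ for every source }v,\qquad \Phi_{\tilde\omega}'\ge|q_e'|\ \text{ for every edge }e.
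\]
Since $\Phi_{\tilde\omega}(0)=0$, it remains to show that $\Phi_{\tilde\omega}\le W$.

The edges of length at most $\Lambda$ contain a routing if and only if, for every $U\subseteq V\setminus\{t\}$, those of them that leave $U$ have total capacity at least $\sum_{v\in U}\mu_v$. Rounding preserves these conditions. So the rounded instance has an acyclic routing on these edges, and its cost is at most $(n-1)\Lambda\sum_v\tilde\mu_v\le m\Lambda\cdot m(2m)^m=W$. Inequality~\eqref{eq:weak} now gives $\Phi_{\tilde\omega}\le W$. The bound on the Braess ratio follows from Lemma~\ref{lem:lambda}.\qed
\end{proof}

\begin{remark}
If the capacities and rates are integers, no rounding is needed, and the same proof gives $\SC\le\OPT$.
\end{remark}

\subsection{Relaxation}
The labels approach the optimality conditions of a minimum-cost routing at a rate that does not depend on how small the capacities are. This will allow us to analyze our constructions without computing their Nash flows.

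\begin{lemma}\label{lem:relax}
Let $B\ge\sum_e\tau_e+mW$ and $C\ge3B^2\sum_ec_e$. Then $L_v\le B$ for all $v$. Moreover, if $y$ is a minimum-cost routing and $l_t(\theta)=T>0$, then every edge $e=vw$ satisfies, at $\theta$,
\[
y_e\,(\tau_e-l_w+l_v)\le C/T\qquad\text{and}\qquad(c_e-y_e)(l_w-l_v-\tau_e)\le C/T .
\]
\end{lemma}
\begin{proof}
Summing $l_w-l_v\le\tau_e+q_e$ along a path to $t$ gives $L_v\le B$. Apply~\eqref{eq:sum} with $g_v=l_v$. Since $\sigma_vL_v=\sigma_vM_v$, we obtain $\sum_v\mu_v\sigma_vM_v=\sum_e\tau_ex_e'+\sum_{e=vw}c_eq_el_w'$. Therefore
\[
\Phi\,l_t'=\sum_v\mu_vM_vM_v'+\sum_e\tau_ex_e'-\sum_{e=vw}c_eq_eL_w' .
\]
We integrate over $[0,\theta]$. The left side gives at most $T\Phi(\theta)$, because $\Phi$ is nondecreasing. The first sum on the right gives a nonnegative number. Integration by parts and Theorem~\ref{thm:upper} give $\int q_eL_w'\le2BW\le2B^2$. Hence
\[
T\Phi(\theta)\ge\sum_e\tau_ex_e-2B^2\sum_ec_e .
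\]
The static flow $x(\theta)$ respects the capacities $Tc$ and has supplies $\mu_v(T-M_v)$. Decompose $Ty-x$ conformally into cycles and simple paths of the residual network of $x$. The paths have total value $\sum_v\mu_vM_v\le B\sum_ec_e$, and each has length at most $B$. Adding only the paths to $x$ gives $T$ times a routing. Thus $\sum_e\tau_ex_e\ge T\cdot\OPT-B^2\sum_ec_e$, and so $\OPT-\Phi(\theta)\le C/T$. Finally, $M_v\le L_v$ implies
\[
\OPT-\Phi\ \ge\ \sum_{e=vw}\Bigl(y_e\pos{\tau_e-l_w+l_v}+(c_e-y_e)\pos{l_w-l_v-\tau_e}\Bigr),
\]
and every term on the right is nonnegative.\qed
\end{proof}

\section{Series-Parallel Networks}\label{sec:sp}
In this section $G$ is an $s$-$t$ series-parallel graph, and $s$ is the only source. Fix a Nash flow, and a routing $y$ on edges of length at most $\Lambda$. A \emph{part} of $G$ is one of the two-terminal graphs that occur in a fixed binary series-parallel decomposition of $G$. For a part $P$, let $x_P(\theta)$ and $y_P$ be the values of $x(\theta)$ and $y$ on $P$. We write $x_P[\theta',\theta]=x_P(\theta)-x_P(\theta')$.

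The following lemma says that a part delivers flow at rate $y_P$, up to a lag of $\Lambda$ per vertex. It is in the spirit of the service guarantees of network calculus~\cite{LT}.

\begin{lemma}\label{lem:service}
Let $P$ be a part from $v$ to $w$ with $i$ internal vertices and $y_P>0$. For all $\theta_0\le\theta$, at least one of the following holds:
\begin{itemize}
\item[(a)] $x_P[\theta_0,\theta]\ge y_P\bigl(l_w(\theta)-l_w(\theta_0)-i\Lambda\bigr)$;
\item[(b)] $x_P[\theta',\theta]\ge y_P\bigl(l_w(\theta)-l_v(\theta')-(i+1)\Lambda\bigr)$ for some $\theta'\in[\theta_0,\theta]$.
\end{itemize}
In (b) we may also require that $l_w(\theta')-l_v(\theta')\le(i+1)\Lambda$.
\end{lemma}
\begin{proof}
For a vertex $u$ of $P$, put $U_u=l_u-x_P/y_P$. Then ``(a) or (b)'' is equivalent to
\begin{equation}\label{eq:serv}
U_w(\theta)\le\max\Bigl\{U_w(\theta_0)+i\Lambda,\ \max_{[\theta_0,\theta]}U_v+(i+1)\Lambda\Bigr\}.
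\end{equation}
The last sentence of the lemma follows once~\eqref{eq:serv} is known for all intervals. Indeed, let $\theta^*$ maximize $U_w$ on $[\theta_0,\theta]$, and apply~\eqref{eq:serv} to $[\theta_0,\theta^*]$. Either (a) holds, or some $\theta'$ satisfies $U_w(\theta^*)\le U_v(\theta')+(i+1)\Lambda$. In the latter case this bound applies to both $U_w(\theta)$ and $U_w(\theta')$, as required.

We prove~\eqref{eq:serv} by induction on the decomposition. If $P$ is a single edge, then its length is at most $\Lambda$ and its capacity is at least $y_P$. By Lemma~\ref{lem:labels}(ii), $U_w$ is nonincreasing while $l_w-l_v>\Lambda$, and~\eqref{eq:serv} follows. Otherwise $P$ is composed of parts $P_1,P_2$ with $i_1,i_2$ internal vertices.

\paragraph{Case 1: series connection.}
Let $z$ be the common vertex, so that $i=i_1+i_2+1$. Both parts have the same $x$ and $y$ as $P$. Every path from $z$ to $t$ passes through $w$, so $U_z\le U_w$. By induction on $P_1$, throughout $[\theta_0,\theta]$ we have
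\[
U_z\le\max\Bigl\{U_w(\theta_0)+i_1\Lambda,\ \max_{[\theta_0,\theta]}U_v+(i_1+1)\Lambda\Bigr\}.
\]
Substituting this into~\eqref{eq:serv} for $P_2$ gives~\eqref{eq:serv} for $P$.

\paragraph{Case 2: parallel connection.}
Here $i=i_1+i_2$. If $y$ vanishes on one part, the claim follows from the claim for the other part. So assume that $y_{P_1},y_{P_2}>0$ and $i_1\ge i_2$. Let $\theta_2$ be the last point of $[\theta_0,\theta]$ at which $l_w-l_v\le(i_2+1)\Lambda$, and let $\theta_2=\theta_0$ if there is no such point. We claim that
\begin{equation}\label{eq:strictserv}
x_{P_2}[\theta',\theta]\ge y_{P_2}\bigl(l_w(\theta)-l_w(\theta')-i_2\Lambda\bigr)\qquad\text{for all }\theta'\in[\theta_2,\theta].
\end{equation}
This is trivial for $\theta'=\theta$. Otherwise, apply the lemma to $P_2$ on $[\theta',\theta]$. Alternative (a) is~\eqref{eq:strictserv}. Alternative (b), with its additional requirement, can hold only at the point $\theta_2=\theta'$. There $l_w-l_v=(i_2+1)\Lambda$ by continuity, so (b) also implies~\eqref{eq:strictserv}.

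Now apply the lemma to $P_1$ on $[\theta_2,\theta]$. If (a) holds, we add~\eqref{eq:strictserv} and obtain
\[
x_P[\theta_2,\theta]\ge y_P\bigl(l_w(\theta)-l_w(\theta_2)-i_1\Lambda\bigr).
\]
If $\theta_2=\theta_0$, this gives (a) for $P$. Otherwise $l_w(\theta_2)\le l_v(\theta_2)+(i_2+1)\Lambda$, and it gives (b) for $P$.

If (b) holds for $P_1$ at a point $\theta'$, then $l_w(\theta')\le l_v(\theta')+(i_1+1)\Lambda$. Adding~\eqref{eq:strictserv} gives $x_P[\theta',\theta]\ge y_P(l_w(\theta)-l_v(\theta')-(i+1)\Lambda)$, which is (b) for $P$.\qed
\end{proof}

\begin{theorem}\label{thm:sp}
Every Nash flow of a feasible single-source series-parallel instance with $n$ vertices has $\SC\le(n-1)\Lambda$. For $n\ge3$, the supremum of the Braess ratio over these instances is exactly $n-1$.
\end{theorem}
\begin{proof}
Apply~\eqref{eq:serv} with $P=G$, $i=n-2$ and $\theta_0=0$. Here $x_G/y_G=\pos{l_s}$, so $U_t=M_s$, $U_t(0)=0$ and $U_s\le0$. Hence $M_s\le(n-1)\Lambda$. Lemma~\ref{lem:lambda} and Theorem~\ref{thm:mls} complete the proof.\qed
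\end{proof}

\section{Lower Bounds}\label{sec:low}

\subsection{The Amplifier}
A \emph{seed} is an acyclic network $Q$ from a vertex $u$ to $t$, with integer capacities and with lengths in $\{0,1\}$. Its \emph{capacity} is the value $d\ge1$ of a maximum $u$-$t$ flow.

\begin{definition}
A seed has \emph{height at least $h$} if it has an integral minimum-cost $u$-$t$ flow $y$ of value $d$, and a $u$-$t$ path in its underlying undirected graph, with the following properties. The forward edges of the path have $y_e>0$, and its backward edges have $y_e<c_e$. The total length of the forward edges exceeds that of the backward edges by at least $h$.
\end{definition}

Given a seed $Q$ and integers $N,k\ge1$, we add $k$ \emph{ladders}; see Figure~\ref{fig}. Put $s_0=u$. For $g=1,\dots,k$, ladder $g$ consists of a path $v_{g,0},v_{g,1},\dots,v_{g,N+1}$ from a new source $s_g=v_{g,0}$ to $t=v_{g,N+1}$, together with $N$ rungs.
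\begin{itemize}
\item The \emph{main edge} $e_{g,i}=v_{g,i}v_{g,i+1}$, for $0\le i\le N$, has capacity $\gamma_{g,i}=\nu_g+\sum_{j>i}\eta_{g,j}$. Its length is $1$ if $i=N$, and $0$ otherwise.
\item The \emph{rung} $r_{g,i}=v_{g,i}s_{g-1}$, for $1\le i\le N$, has capacity $\eta_{g,i}$ and length $0$.
\end{itemize}
The numbers $\nu_g$ and $\eta_{g,i}$ are chosen below. Write $\eta_g=\sum_i\eta_{g,i}$ and $\eta_{k+1}=0$. We also add an edge $s_1u$ of length $0$ and capacity $d-\eta_1$. Put $\rho_1=\nu_1+d$, and $\rho_g=\nu_g+\eta_g$ for $g\ge2$. The source $s_g$ has rate $\rho_g-\eta_{g+1}$. We call the resulting instance $\mathcal A(Q)$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=Stealth,v/.style={circle,draw,inner sep=0pt,minimum size=8.5mm,font=\small}]
\node[v](s) at (0,1.8){$s_g$};
\node[v](a) at (2.3,1.8){$v_{g,1}$};
\node[v](b) at (4.6,1.8){$v_{g,2}$};
\node[v](c) at (6.9,1.8){$v_{g,3}$};
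\node[v](t) at (9.4,0.9){$t$};
\node[v](u) at (4.6,0){$s_{g-1}$};
\draw[->,thick](s)--(a);
\draw[->,thick](a)--(b);
\draw[->,thick](b)--(c);
\draw[->,thick](c)--node[above,sloped,font=\small]{length $1$}(t);
\draw[->](a)--node[left=2pt,font=\small]{$\eta_{g,1}$}(u);
\draw[->](b)--node[right,font=\small]{$\eta_{g,2}$}(u);
\draw[->](c)--node[right=3pt,font=\small]{$\eta_{g,3}$}(u);
\draw[->,dashed](u) to[bend right=15](t);
\end{tikzpicture}
\caption{Ladder $g$ for $N=3$. The dashed arrow stands for the earlier ladders and the seed.}\label{fig}
\end{figure}

At every new vertex, the inflow rate plus the incoming capacity equals the outgoing capacity. Proceeding in topological order, we see that \emph{every routing saturates all new edges and sends $d$ units through $Q$}. Thus a subnetwork of $\mathcal A(Q)$ is feasible exactly when it keeps all new edges and its part $Q'$ in $Q$ has capacity $d$. We denote such a subnetwork by $\mathcal A(Q')$.

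The idea is as follows. Suppose that the latency at $s_{g-1}$ is $1+R$. Particles avoid a rung until the latency at its tail has risen to $1+R$, and meanwhile they build a queue on the next main edge. We let the rung capacities decrease rapidly, so these queues are built one after another, beginning next to $s_g$. When a queue is built, the main edges after it are still almost empty, so it must supply the whole delay $R$. The queues persist, and together they delay the particles from $s_g$ by about $NR$.

\begin{proposition}\label{prop:amp}
One can choose the numbers $\nu_g,\eta_{g,i}$, in time polynomial in $N$, $k$ and the encoding length of $Q$, so that the following holds for every subnetwork $Q'$ of $Q$ with capacity $d$ and every Nash flow on $\mathcal A(Q')$.
\begin{itemize}
\item[(a)] If every $u$-$t$ path in $Q'$ has length $1$, then $\SC=1$.
\item[(b)] If $Q'$ has height at least $h$, then $\SC\ge(h-1)N^k$.
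\end{itemize}
\end{proposition}
\begin{proof}
Let $m$ be the number of edges of $\mathcal A(Q)$. Define, in this order,
\begin{gather*}
B=2m^3(2m)^m,\qquad \varepsilon=\frac1{5B(k+1)N^k},\qquad \nu_g=\frac d\varepsilon\Bigl(\frac{\varepsilon}{4B}\Bigr)^{g-1},\qquad C=3B^2\Bigl(2m\nu_1+\sum_{e\in Q}c_e\Bigr),\\
\kappa=\frac{\varepsilon^2\nu_k}{2C},\qquad \eta_{g,i}=\kappa^{(g-1)N+i},\qquad T_{g,i}=\frac{C}{\varepsilon\eta_{g,i}} .
\end{gather*}
These rational numbers have polynomial encoding length. We have $\kappa\le1/(12B^2)$ and $\eta_g\le2\kappa$, and hence
\begin{equation}\label{eq:par}
2B\eta_g\le\varepsilon\nu_g,\qquad T_{g,i}\sum_{j>i}\eta_{g,j}\le\varepsilon\nu_g,\qquad \rho_g\le(1+\varepsilon)\nu_g,\qquad B\sum_{j>g}\rho_j\le\varepsilon\nu_g .
\end{equation}
All capacities and source rates are positive, and the new edges have capacity at most $2\nu_1$. The numbers $T_{g,i}$ exceed $1$ and increase in the lexicographic order of $(g,i)$. Since all lengths are at most $1$, Lemma~\ref{lem:relax} applies to $\mathcal A(Q')$ with these values of $B$ and $C$.

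(a) Every path from a source to $t$ has length $1$, so $\OPT=\sum_v\mu_v$. As long as $l_t\le1$, every source has $l_v\le0$. The network is acyclic, so $x=0$ during this period, and hence $q=0$ by Lemma~\ref{lem:labels}(ii). When $l_t=1$, every source therefore has $M_v=1$, and $\Phi=\OPT$. By~\eqref{eq:weak} and Lemma~\ref{lem:sign}, $\Phi$ is constant from then on. By the strict inequality in Lemma~\ref{lem:sign}, so is $M_v$ for every source $v$.

(b) Let $y$ be the routing that saturates the new edges and agrees on $Q'$ with the flow in the definition of height. It has minimum cost. We write $T=l_t$, and we measure the capacity that the rungs have left unused by
\[
I_{g,i}=\eta_{g,i}\pos{l_{s_{g-1}}}-x_{r_{g,i}},\qquad I_g=\sum_{i}I_{g,i},\qquad I_{k+1}=0 .
\]
Each $I_{g,i}$ is nondecreasing and lies between $0$ and $\eta_{g,i}T$.

\paragraph{Step 1: unused capacity forces latency.}
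Let $T\ge1$, and consider the static flow $x$ on the vertex set $\{v_{g,0},\dots,v_{g,N}\}$. The supply of this set plus the flow entering it equals $\rho_g\pos{l_{s_g}}-I_{g+1}$. At most $\eta_gT-I_g$ leaves it on rungs, and at most $\nu_g(T-1)$ leaves on $e_{g,N}$. If $g=1$, at most a further $(d-\eta_1)T$ leaves on $s_1u$. So at most $\rho_gT-\nu_g-I_g$ leaves in total, and
\begin{equation}\label{eq:bal}
\rho_gM_{s_g}\ge\nu_g+I_g-I_{g+1}.
\end{equation}
In particular $I_g\le B\rho_g+I_{g+1}$ for every $g$. By~\eqref{eq:par}, this gives $I_{g+1}\le\varepsilon\nu_g$.

\paragraph{Step 2: queues require unused capacity.}
Let $1\le i\le N$, and abbreviate $v=v_{g,i}$, $w=v_{g,i+1}$ and $q=q_{e_{g,i}}$. Where $q>0$, Lemma~\ref{lem:labels} gives
\[
\gamma_{g,i}\,l_w'=x'_{e_{g,i-1}}-x'_{r_{g,i}}\le(\gamma_{g,i}+\eta_{g,i})\,l_v'-\eta_{g,i}\sigma_{s_{g-1}}+I_{g,i}' .
\]
Equivalently, $\gamma_{g,i}\,q'\le\eta_{g,i}(M_{s_{g-1}}-L_v)'+I_{g,i}'$. We integrate from the last point at which $q=0$. Since $M_{s_{g-1}}$ and $L_v$ lie in $[0,B]$, we find that at all times
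\begin{equation}\label{eq:queue}
\nu_g\,q_{e_{g,i}}\le I_{g,i}+2B\eta_{g,i}.
\end{equation}

\paragraph{Step 3: induction over the ladders.}
Put $R_0=h-1-\varepsilon$ and $R_g=NR_{g-1}-5B\varepsilon$. Apply Lemma~\ref{lem:relax} along the path in the definition of height. Since $y$ and $c$ are integral on $Q'$, for $T\ge T_{1,1}$ we obtain
\[
L_{s_0}\ge h-mC/T\ge h-m\varepsilon\kappa\ge1+R_0 .
\]
Suppose now that $L_{s_{g-1}}\ge1+R_{g-1}$ whenever $T\ge T_{g,1}$. Fix $i$, and consider the moment at which $T=T_{g,i}$. Lemma~\ref{lem:relax}, applied to the rung $r_{g,i}$, gives $L_{v_{g,i}}\ge L_{s_{g-1}}-\varepsilon$. On the other hand, $L_{v_{g,i}}\le1+\sum_{j\ge i}q_{e_{g,j}}$. By~\eqref{eq:queue} and~\eqref{eq:par},
\[
\nu_g(R_{g-1}-\varepsilon)\le I_{g,i}+T_{g,i}\sum_{j>i}\eta_{g,j}+2B\eta_g\le I_{g,i}+2\varepsilon\nu_g .
\]
Each $I_{g,i}$ is nondecreasing, so $I_g\ge N\nu_g(R_{g-1}-3\varepsilon)$ whenever $T\ge T_{g,N}$. For such $T$, inequality~\eqref{eq:bal} yields
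\[
(1+\varepsilon)M_{s_g}\ge1+N(R_{g-1}-3\varepsilon)-\varepsilon .
\]
Since $M_{s_g}\le B$ and $N\le B$, it follows that $L_{s_g}\ge M_{s_g}\ge1+R_g$. This completes the induction.

Finally, $R_k\ge(h-1)N^k-5B\varepsilon(k+1)N^k=(h-1)N^k-1$. Hence $\SC\ge1+R_k\ge(h-1)N^k$.\qed
\end{proof}

\subsection{Large Braess Ratios}

\begin{theorem}\label{thm:lower}
For all integers $K\ge2$ and $N,k\ge1$, there is a feasible acyclic instance with $k$ sources, $n=2K+2+k(N+1)$ vertices and $m=4K+k(2N+1)$ edges that has the following properties. Every Nash flow has cost at least $(K-1)N^k$. After $K-1$ suitable edges are deleted, every Nash flow has cost $1$. In particular:
\begin{itemize}
\item[(i)] for every $n\ge9$ with $n\equiv1\pmod4$, some single-source instance has Braess ratio at least $(n-5)^2/8$;
\item[(ii)] for every fixed $k$, the worst Braess ratio with $k$ sources is $\Omega(n^{k+1})$;
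\item[(iii)] for every $k$, there is an instance with $5k+6$ vertices and $9k+8$ edges in which deleting one edge lowers the cost by a factor of at least $4^k$.
\end{itemize}
\end{theorem}
\begin{proof}
As the seed we take a Braess graph~\cite{Rou06} with unit capacities. It consists of the paths $u\,a_j\,b_{j-1}\,t$ for $j=1,\dots,K$, and the \emph{cross edges} $a_jb_j$ for $j=1,\dots,K-1$. The edges $a_jb_{j-1}$ have length $1$, and all other edges have length $0$. The seed has capacity $K$.

A flow of value $K$ saturates all edges at $u$ and at $t$. The vertex $b_0$ can be supplied only from $a_1$. Then $b_1$ can be supplied only from $a_2$, and so on. Hence the flow is unique and uses no cross edge. The path $u,a_K,b_{K-1},a_{K-1},\dots,a_1,b_0,t$ shows that the height is at least $K$. Without the cross edges, the capacity is still $K$ and all $u$-$t$ paths have length $1$. The first two assertions now follow from Proposition~\ref{prop:amp}.

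For (i), take $k=1$ and $N=2(K-1)$. For (ii), take $K=N$. For (iii), take $K=2$ and $N=4$.\qed
\end{proof}

\subsection{Hardness of Network Design}
We now use a seed whose best subnetwork is hard to find. As in the static reduction of~\cite{Rou06}, we start from the NP-complete problem \textsc{Partition}.

\begin{theorem}\label{thm:hard}
There is a constant $\beta>0$ such that it is NP-hard to distinguish the following two cases for a feasible acyclic instance:
\begin{itemize}
\item on some subnetwork, every Nash flow has cost $1$;
\item on every subnetwork, every Nash flow has cost at least $2^{\beta m}$.
\end{itemize}
For every $\delta>0$, the same holds for single-source instances with $n^{2-\delta}$ in place of $2^{\beta m}$.
\end{theorem}
\begin{proof}
Let $w_1,\dots,w_r$ be positive integers with sum $2D$. We must decide whether some subset has sum $D$.

A \emph{mixer} has inputs $a,a'$ and outputs $b,b'$. For each item $i$, it has two further vertices $p_i,p_i'$ and the five edges $ap_i$, $a'p_i$, $p_ip_i'$, $p_i'b$ and $p_i'b'$. These edges have capacity $w_i$ and length $0$. For $K\ge2$, the seed $Q$ consists of $K-1$ mixers, with terminals $a_j,a_j',b_j,b_j'$, and the following edges of capacity $D$:
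\begin{itemize}
\item the edges $ua_j'$ and $b_jt$ for $1\le j\le K-1$, of length $0$;
\item the $K$ edges $ua_1,\ b_1'a_2,\ \dots,\ b_{K-2}'a_{K-1},\ b_{K-1}'t$, of length $1$.
\end{itemize}
The seed has $O(Kr)$ vertices and edges. Splitting every item equally between the two inputs and between the two outputs shows that its capacity is $KD$. Consider the mixers in order. Every flow of value $KD$ saturates all of the edges just listed and all edges $p_ip_i'$.

Suppose that a set $J$ of items has sum $D$. In each mixer, keep only the paths from $a$ to $b$ through the items in $J$, and the paths from $a'$ to $b'$ through the other items. The resulting subnetwork has capacity $KD$, and all of its $u$-$t$ paths have length $1$. By Proposition~\ref{prop:amp}(a), some subnetwork of $\mathcal A(Q)$ has cost $1$.

Suppose that no subset has sum $D$. An infeasible subnetwork of $\mathcal A(Q)$ has infinite cost by Lemma~\ref{lem:lambda}. Any other subnetwork is $\mathcal A(Q')$ for some $Q'$ of capacity $KD$. Take an integral minimum-cost flow of value $KD$ in $Q'$. In mixer $j$, the items that receive flow from $a_j$ have total weight at least $D$, and therefore more than $D$. They cannot send all of their flow to $b_j$, so the support of the flow contains a path from $a_j$ to $b_j'$. Joining these paths gives a $u$-$t$ path of length $K$ in the support. Thus $Q'$ has height at least $K$, and the cost is at least $(K-1)N^k$ by Proposition~\ref{prop:amp}(b).

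For the first statement, take $K=2$, $N=4$ and $k=r$. Then $m=O(r)$, and the gap is $4^r$. For the second, take $k=1$ and $K=N=r^z$ for a large constant $z$. Then $n=O(r^{z+1})$, and the gap is at least $r^{2z}/2$, which exceeds $n^{2-\delta}$ for large $r$.\qed
\end{proof}

\section{Conclusion}\label{sec:con}
Braess's paradox is more severe for flows over time than for static flows, because queues built on different time scales can accumulate. With a common sink, its worst ratio lies between $2^{\Omega(m)}$ and $2^{O(m\log m)}$, whatever the capacities, and finding a good subnetwork is correspondingly hard. With one source, the worst ratio is exactly $n-1$ on series-parallel networks and at least quadratic beyond them.

The main remaining question is whether the ratio is polynomial for a single source, or for any fixed number of sources. Our construction needs a new source for each additional ladder, while our upper bound makes no use of the number of sources being small. It would also be interesting to remove the logarithm from the exponent of Theorem~\ref{thm:upper}, and to find a bound that depends only on the number of vertices when parallel edges are allowed.

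\end{document}
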